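\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thr}{Theorem}
\newtheorem{propo}[thr]{Proposition}
\newtheorem{coro}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\Perm}{{\rm Perm}}
\newcommand{\Conv}{{\rm Conv}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Wa}{W_{\rm aff}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\half}{\tfrac12}

\title[Coweights whose permissible alcoves are admissible]
{The coweights whose permissible alcoves are all admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

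\section{Introduction}

The special fiber of a local model with Iwahori level structure is a finite union of Schubert cells in an affine flag variety. To describe the cells which occur, Kottwitz and Rapoport \cite{KR} attached two finite subsets of the extended affine Weyl group to a root system $R$ and a dominant coweight $\mu$. The {\em admissible set} $\Adm(\mu)$ is defined by means of the Bruhat order. The {\em permissible set} $\Perm(\mu)$ is defined by linear inequalities on the vertices of an alcove, of the kind that come out of a moduli problem for lattice chains. Both have parahoric versions $\Adm_\ff(\mu)$ and $\Perm_\ff(\mu)$, where $\ff$ is a nonempty set of vertices of the base alcove. The definitions are recalled in section 3.

Kottwitz and Rapoport proved that $\Adm(\mu)\subset\Perm(\mu)$ and asked {\em when the two sets are equal}. Equality has been used to prove the topological flatness of local models, for instance in \cite{Go} and \cite{Sm1}. It also appears in recent work of Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW}, as a sufficient condition for their short list of lattice conditions to define the local model.

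The following answers are known. Haines and Ng\^o \cite{HN} proved equality for every $\mu$ in type $A$, and for the multiples of the minuscule coweight in type $C$. They showed that it fails for sufficiently regular $\mu$ if $R$ is irreducible, of rank $\geq4$ and not of type $A$. Schremmer \cite[Cor.~4.14]{Sch} proved, using a computer in small rank, that the irreducible systems for which equality holds for {\em all} $\mu$ are $A_n$, $B_2$, $C_3$ and $G_2$. For minuscule $\mu$, equality holds in the classical types by work of Kottwitz-Rapoport \cite{KR} and Smithling \cite{Sm1,Sm2}, and fails in types $E_6$ and $E_7$ by work of Sauermann \cite{Sa}. Smithling also treated the coweights $(1^p,0^{n-p})$. For these, equality holds in type $C_n$ \cite{Sm3}. In type $B_n$, and in type $D_n$ with $p<n$, it holds exactly when $p\leq2$ \cite{Sm4}.

In this paper we answer the question for every pair $(R,\mu)$. It suffices to treat irreducible $R$. We number the simple roots $\alpha_i$ as in Bourbaki \cite{Bou}, write $\omega_i$ for the fundamental {\em coweights}, and put $\supp(\mu)=\{i\mid\langle\alpha_i,\mu\rangle>0\}$.

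\begin{thr}\label{main}
Let $R$ be a reduced irreducible root system and $\mu$ a dominant coweight. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Adm(\mu)=\Perm(\mu)$.
\item[(b)] $\Adm_\ff(\mu)=\Perm_\ff(\mu)$ for every $\ff$.
\item[(c)] Either $\mu=0$, or $(R,\mu)$ occurs in the following table.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$R$ & $\mu$\\ \hline
$A_n$, $G_2$ & arbitrary\\
$B_n$, $n\geq2$ & $\supp(\mu)\subset\{1,2\}$\\
$C_n$, $n\geq3$ & $\supp(\mu)\subset\{p,p+1\}$ for some $1\leq p<n$,\\
 & \quad or $\supp(\mu)\subset\{n-2,n-1,n\}$\\
$D_4$ & $\supp(\mu)\subset\{2,i\}$ for some $i\in\{1,3,4\}$\\
$D_n$, $n\geq5$ & $\supp(\mu)\subset\{1,2\}$, or $\mu=\omega_{n-1}$, or $\mu=\omega_n$
\end{tabular}
\end{center}
In particular, in types $E_6$, $E_7$, $E_8$ and $F_4$ the equality fails for every $\mu\neq0$.
\end{thr}

The first line of the table contains the main theorem of \cite{HN} and its parahoric version, due to G\"ortz \cite{Go}. Outside $B_2$ and $C_3$, the families with two or three parameters in types $B$, $C$ and $D$ are new, apart from the members listed above. So is the fact that the table is complete. None of our proofs uses a computer.

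We deduce (c) $\Rightarrow$ (b) from a statement about a single pair of vertices. Write $v\preceq v'$ if $v$ is reached from $v'$ by affine reflections, each of which subtracts a positive multiple of a positive coroot. This is the relation which defines the obtuse cones of \cite{HN}. By a theorem of Haines and He \cite{HH}, which completes a result of \cite{HN}, it characterizes admissibility. Let $\Conv(\mu)$ be the convex hull of the Weyl group orbit of $\mu$.

\begin{propo}\label{pos}
Suppose $(R,\mu)$ satisfies {\rm (c)}. Let $v,v'$ be vertices of alcoves which are conjugate under the affine Weyl group. If $v'-v\in\mu-\Conv(\mu)$, then $v\preceq v'$.
\end{propo}

In types $B$, $C$ and $D$ the vector $v'-v$ has coordinates in $\half\ZZ$. The proof, given in section 4, uses reflections to round these coordinates to integers two at a time.

The implication (a) $\Rightarrow$ (c) rests on the following observation.

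\begin{propo}\label{mono}
If $\Adm(\mu)\neq\Perm(\mu)$, then $\Adm(\mu+\nu)\neq\Perm(\mu+\nu)$ for every dominant coweight $\nu$.
\end{propo}

Thus counter-examples are needed only for the smallest coweights outside the table. In section 5 we prove Proposition \ref{mono}, show that counter-examples can be induced from Levi subsystems, and give an integrality condition satisfied by admissible elements. In sections 6 and 7 we write down permissible elements which violate this condition. One construction covers all the fundamental coweights of $E_6$, $E_7$ and $E_8$ except that of the branch node, and so also gives a short proof of Sauermann's theorem.

Rapoport \cite[\S3]{Ra} conjectured that equality holds whenever $\mu$ is a sum of dominant minuscule coweights. This was disproved in type $D$ by Smithling \cite{Sm4}. Theorem \ref{main} shows exactly how much of the conjecture is true.

\begin{coro}\label{minus}
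Let $\mu\neq0$ be a sum of dominant minuscule coweights. The equality $\Adm(\mu)=\Perm(\mu)$ always holds in types $A$, $B$, $C$, and never holds in types $E_6$, $E_7$. In type $D_n$ it holds if and only if $\mu$ is minuscule, or $\mu$ is a multiple of $\omega_1$, or $n=4$ and $\mu$ is a multiple of $\omega_3$ or of $\omega_4$.
\end{coro}

The case of type $B$ answers the question on ${\rm PSO}(2n+1)$ left open in \cite[\S11]{HN}.

\section{Root systems and alcoves}

Our reference for this section is \cite[Ch.~VI and Plates]{Bou}. Let $R$ be a reduced irreducible root system with base $\Pi=\{\alpha_1,\dots,\alpha_n\}$, positive roots $R^+$, highest root $\tilde\alpha=\sum m_i\alpha_i$ and Weyl group $W_0$. Let $V$ be the real vector space spanned by the coroots, equipped with a $W_0$-invariant inner product $(\ ,\ )$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and let $V^+$ be the closed cone spanned by the positive coroots. For dominant $\mu\in P^\vee$ we have
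\begin{equation}\label{conv}
\Conv(\mu)=\bigcap_{w\in W_0}w(\mu-V^+).
\end{equation}
Consequently, if $\lambda\in V$ and $w^{-1}\lambda$ is dominant, the maximum of $(\lambda,\cdot)$ on $\Conv(\mu)$ is $(\lambda,w\mu)$.

The affine Weyl group $\Wa=Q^\vee\rtimes W_0$ is generated by the reflections
$$s_{\alpha,k}(v)=v-(\langle\alpha,v\rangle-k)\alpha^\vee,\qquad\alpha\in R,\ k\in\ZZ.$$
It is normal in the extended affine Weyl group $\widetilde W=P^\vee\rtimes W_0$. We write $t_\nu$ for the translation by $\nu$. The coset $\Wa t_\nu$ depends only on $\nu$ modulo $Q^\vee$. The Bruhat order $\leq$ on $\widetilde W$ is the one defined by the base alcove
$$A_0=\{v\in V\mid 0<\langle\alpha,v\rangle<1\text{ for all }\alpha\in R^+\},$$
whose vertices are $0$ and the points $\omega_i/m_i$. By a {\em vertex} we mean a vertex of some alcove. A vertex $v$ is {\em special} if $v\in P^\vee$. In that case $\Wa(v)=v+Q^\vee$.

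In types $B_n$, $C_n$, $D_n$ we take $V=\RR^n$ with its standard inner product. The positive roots are $e_i\pm e_j$ for $i<j$, together with the $e_i$ in type $B$ and the $2e_i$ in type $C$. The lattice $Q^\vee$ is $\ZZ^n$ in type $C$, and consists of the integer vectors with even sum in types $B$ and $D$. We have $\omega_i=(1^i,0^{n-i})$, where exponents denote repetition, except that $\omega_n=(\half,\dots,\half)$ in types $C$ and $D$, and $\omega_{n-1}=(\half,\dots,\half,-\half)$ in type $D$. The closure $\bar A_0$ is given by
$$
\begin{array}{lll}
B_n:& a_1\geq\dots\geq a_n\geq0,& a_1+a_2\leq1,\\
C_n:& a_1\geq\dots\geq a_n\geq0,& 2a_1\leq1,\\
D_n:& a_1\geq\dots\geq a_{n-1}\geq|a_n|,& a_1+a_2\leq1.
\end{array}
$$
The cone $V^+$ is given by $u_1+\dots+u_k\geq0$ for $1\leq k\leq n$, together with $u_1+\dots+u_{n-1}-u_n\geq0$ in type $D$.

\section{Admissible sets and obtuse cones}

Fix a dominant coweight $\mu$. For a nonempty set $\ff$ of vertices of $A_0$, let $W_\ff$ be the subgroup of $\Wa$ which fixes $\ff$ pointwise.

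\begin{defn}[{\bf Kottwitz-Rapoport}]
Put
\begin{align*}
\Adm(\mu)&=\{x\in\widetilde W\mid x\leq t_{w\mu}\text{ for some }w\in W_0\},\\
\Adm_\ff(\mu)&=W_\ff\,\Adm(\mu)\,W_\ff,\\
\Perm_\ff(\mu)&=\{x\in\Wa t_\mu\mid x(a)-a\in\Conv(\mu)\text{ for all }a\in\ff\}.
\end{align*}
When $\ff$ consists of all the vertices of $A_0$, we have $\Adm_\ff(\mu)=\Adm(\mu)$, and we write $\Perm(\mu)$ for $\Perm_\ff(\mu)$.
\end{defn}

By convexity, an element $x\in\Perm(\mu)$ satisfies $x(a)-a\in\Conv(\mu)$ for every $a\in\bar A_0$.

These definitions make sense for any reduced root datum. Passing to the adjoint datum maps $\Wa t_\mu$ bijectively onto the corresponding coset and preserves admissibility and permissibility. For a product of root systems, the sets are products. So our assumptions on $R$ and on the lattice lose no generality.

\begin{defn}
Let $w\in W_0$. A {\em $w$-step} is a move $v\mapsto v-c\beta^\vee$, where $\beta\in w(R^+)$, $c>0$ and $c\equiv\langle\beta,v\rangle\pmod\ZZ$. We write $v\preceq_wv'$ if $v$ is obtained from $v'$ by a finite, possibly empty, sequence of $w$-steps. If $w=1$ we omit it from the notation.
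\end{defn}

The congruence says that the move is effected by a reflection $s_{\beta,k}$. Thus $\{v\mid v\preceq_wv'\}$ is the obtuse cone $B(v',w)$ of \cite[Def.~4.1]{HN}. Part (2) of the next lemma is the analogue for points of \cite[Lem.~4.3]{HH}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The relation $\preceq_w$ is invariant under translation by $P^\vee$, and $v\preceq_wv'$ if and only if $w^{-1}v\preceq w^{-1}v'$.
\item If $v'-v\in Q^\vee\cap V^+$, then $v\preceq v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2) the difference is a sum of simple coroots, so we may assume $v=v'-\beta^\vee$ with $\beta\in\Pi$. Choose $c\in(0,1]$ congruent to $\langle\beta,v'\rangle$. Then $v'\mapsto v'-c\beta^\vee$ is a step. If $c<1$, a second step leads to $v$, because $\langle\beta,v'-c\beta^\vee\rangle\equiv1-c$.
\end{proof}

The following theorem, \cite[Thm.~1.3]{HH}, is the only result on the Bruhat order that we need. At Iwahori level, the sufficiency in (1) is \cite[Prop.~2]{HN}.

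\begin{theorem}[{\bf Haines-He}]\label{HH}
Let $x\in\Wa t_\mu$.
\begin{enumerate}
\item We have $x\in\Adm_\ff(\mu)$ if and only if $x(a)\preceq_wa+w\mu$ for all $a\in\ff$ and all $w\in W_0$.
\item Let $a$ be any point of the open alcove $A_0$. We have $x\in\Adm(\mu)$ if and only if $x(a)\preceq_wa+w\mu$ for all $w\in W_0$.
\end{enumerate}
\end{theorem}

In the notation of loc.\ cit., these are the equalities $\Adm^J(\mu)=\Perm^{st,J}(\mu)$ and $\Adm(\mu)=\Adm^{st}(\mu)$. The base alcove there is $-A_0$; one passes to our convention by conjugating by the longest element of $W_0$. Part (2) is stated there for reflections applied to the alcove $t_{w\mu}(A_0)$. This is equivalent to our formulation, since an alcove lies on one side of each wall and $\Wa$ acts freely on the alcoves.

By (\ref{conv}), part (1) gives the inclusion $\Adm_\ff(\mu)\subset\Perm_\ff(\mu)$.

\section{Proof of Proposition \ref{pos}}

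Throughout this section $v$ and $v'$ are vertices in the same $\Wa$-orbit, and $u=v'-v$. Under the hypothesis of Proposition \ref{pos} we have $u\in V^+$, by (\ref{conv}). We begin with the types in which this is all that is needed. The case of type $A$ is \cite[Lem.~4.4]{HN}.

\begin{lemma}\label{AG}
Suppose $R$ is of type $A_n$ or $G_2$. If $u\in V^+$, then $v\preceq v'$.
\end{lemma}

\begin{proof}
In type $A_n$ every vertex is special, so $u\in Q^\vee$ and Lemma \ref{basic}(2) applies.

In type $G_2$, write $(s,t)$ for $s\alpha_1^\vee+t\alpha_2^\vee$, so that $Q^\vee=\ZZ^2$. The simple reflections act by $s_1(s,t)=(t-s,t)$ and $s_2(s,t)=(s,3s-t)$. The vertices of $A_0$ are $(0,0)$, $(\frac23,1)$ and $(\half,1)$. Their orbits in $V/Q^\vee$ are
$$
(0,0);\qquad(\tfrac13,0)\overset{s_1}{\longleftrightarrow}(\tfrac23,0);\qquad
(\half,0)\overset{s_2}{\longleftrightarrow}(\half,\half)\overset{s_1}{\longleftrightarrow}(0,\half).
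$$
Hence $v\equiv y(v')$ modulo $Q^\vee$ for some $y\in\{1,s_1,s_2,s_1s_2,s_2s_1\}$. Modulo $Q^\vee$, the effect of $s_i$ on a point is that of subtracting $c_i\alpha_i^\vee$ with $0\leq c_i<1$, and this move is either trivial or a step. Since each $s_i$ occurs at most once in $y$, we get
$$v''=v'-c_1\alpha_1^\vee-c_2\alpha_2^\vee\preceq v',\qquad 0\leq c_1,c_2<1,$$
with $v''-v\in Q^\vee$. The coordinates of $v''-v$ are integers greater than $-1$. So $v\preceq v''$ by Lemma \ref{basic}(2).
\end{proof}

For the next four lemmas $R$ is of type $B_n$, $C_n$ or $D_n$. All vertices lie in $(\half\ZZ)^n$. For a vector $z\in(\half\ZZ)^n$ put $H(z)=\{i\mid z_i\notin\ZZ\}$.

\begin{lemma}\label{round}
The set $H(u)$ can be partitioned into pairs $i<j$ with the following property. Let $u''\in\ZZ^n$ be obtained from $u$ by rounding, in each pair, $u_i$ down and $u_j$ in an arbitrarily chosen direction. Then $v+u''\preceq v'$.
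\end{lemma}

We call such a vector $u''$ a {\em rounding} of $u$.

\begin{proof}
An element of $\Wa$ is a signed permutation followed by a translation in $\ZZ^n$. Hence $|H(v)|=|H(v')|$, and $H(u)$ is the disjoint union of the sets $H(v')\setminus H(v)$ and $H(v)\setminus H(v')$, which have the same size. Pair them by any bijection. In each pair $i<j$, exactly one of $v'_i,v'_j$ is an integer. So subtracting $\half(e_i\pm e_j)$ from $v'$ is a step, for either sign. Different pairs involve different coordinates, so these steps can be made one after another.
\end{proof}

\begin{lemma}\label{two}
Suppose $\supp(\mu)\subset\{p,p+1\}$, where $1\leq p<n$ in type $C_n$, and $p=1$ in types $B_n$ and $D_n$. If $u\in\mu-\Conv(\mu)$, then $v\preceq v'$.
\end{lemma}

\begin{proof}
We have $\mu=(b^p,c,0^{n-p-1})$ with $b\geq c\geq0$. Every $d\in\Conv(\mu)$ satisfies $d_i\leq b$ and $\sum|d_i|\leq pb+c$. Therefore $u$ lies in the cone $\Gamma$ defined by
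\begin{gather}
u_1,\dots,u_p\geq0,\label{G1}\\
u_1+\dots+u_{p+1}\geq|u_{p+2}|+\dots+|u_n|.\label{G2}
\end{gather}
The description of $V^+$ in section 2 shows that $\Gamma\subset V^+$.

For each pair $i<j$ of Lemma \ref{round}, round $u_j$ up if $j\leq p+1$, and towards zero if $j>p+1$. A pair of the first kind changes neither side of (\ref{G2}). For a pair of the second kind, rounding $u_j$ lowers the right side by $\half$, while rounding $u_i$ changes one of the two sides by $\half$. So (\ref{G2}) is preserved. The inequalities (\ref{G1}) are preserved by any rounding. We obtain $u''\in\Gamma\cap\ZZ^n$ such that $v''=v+u''\preceq v'$. If $u''\in Q^\vee$, we conclude by Lemma \ref{basic}(2). This is always the case in type $C$.

Suppose then that the type is $B$ or $D$, so $p=1$, and that $u''$ has odd sum. The two sides of (\ref{G2}) for $u''$ have different parities, so the inequality is strict. Hence $u''-e_m\in\Gamma\cap Q^\vee$, and $v\preceq v''-e_m$, for every $m\geq2$. It remains to find $m\geq2$ such that $v''-e_m\preceq v''$.

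The vertex $v''$ is conjugate to $v$ but not congruent to it modulo $Q^\vee$, so it is not special. It is therefore conjugate to $\omega_k/2$, where $2\leq k\leq n$ in type $B$ and $2\leq k\leq n-2$ in type $D$, and we have $|H(v'')|=k$. In type $B$, choose $m\geq2$ in $H(v'')$. Subtracting $e_m$, which is half the coroot of the root $e_m$, is a step. In type $D$, the set $\{2,\dots,n\}$ meets both $H(v'')$ and its complement. Choose $2\leq m<j$ with exactly one of $m,j$ in $H(v'')$. We can then subtract $\half(e_m-e_j)$ and $\half(e_m+e_j)$ in two successive steps.
\end{proof}

\begin{lemma}\label{three}
Suppose $R$ is of type $C_n$ and $\supp(\mu)\subset\{n-2,n-1,n\}$. If $u\in\mu-\Conv(\mu)$, then $v\preceq v'$.
\end{lemma}

\begin{proof}
We have $\mu_1=\dots=\mu_{n-2}$, so $u_1,\dots,u_{n-2}\geq0$. Let $u''$ be the rounding in which $u_j$ is rounded up in every pair $i<j$. Its first $n-2$ coordinates are nonnegative. The sum of all its coordinates equals that of $u$, which is nonnegative since $u\in V^+$. Finally, the integer $u''_1+\dots+u''_{n-1}$ is at least $u_1+\dots+u_{n-1}-\half\geq-\half$. So $u''\in Q^\vee\cap V^+$, and $v\preceq v+u''\preceq v'$.
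\end{proof}

\begin{lemma}\label{spin}
Suppose $R$ is of type $D_n$ and $\mu=\omega_n$. If $u\in\mu-\Conv(\mu)$, then $v\preceq v'$.
\end{lemma}

\begin{proof}
The polytope $\Conv(\mu)$ lies in the cube $[-\half,\half]^n$, so $u\in\{0,\half,1\}^n$. If $u\in\ZZ^n$, then $\mu-u$ is a vertex of the cube. It is then an extreme point of $\Conv(\mu)$, hence lies in $W_0\mu$, and $u\in Q^\vee\cap V^+$. Otherwise there is at least one pair in Lemma \ref{round}, and we can choose a rounding $u''\in\{0,1\}^n$ with even sum. Such a vector is a sum of coroots $e_i+e_j$. In both cases we conclude by Lemma \ref{basic}(2).
\end{proof}

\noindent{\em Proof of Proposition \ref{pos}.}
If $\mu=0$, then $v=v'$. Every pair in the table is covered by one of Lemmas \ref{AG}, \ref{two}, \ref{three} and \ref{spin}, after applying an automorphism of the Dynkin diagram in type $D$.
\hfill$\square$

\section{Propagation and detection of counter-examples}

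We call a dominant coweight $\mu$ {\em bad} if $\Adm(\mu)\neq\Perm(\mu)$.

\medskip
\noindent{\em Proof of Proposition \ref{mono}.}
Let $x\in\Perm(\mu)\setminus\Adm(\mu)$. By Theorem \ref{HH}(1), there are a vertex $a$ of $A_0$ and an element $w\in W_0$ such that $x(a)\not\preceq_wa+w\mu$. Put $x'=t_{w\nu}x\in\Wa t_{\mu+\nu}$. By (\ref{conv}) we have $w\nu+\Conv(\mu)\subset\Conv(\mu+\nu)$, so $x'\in\Perm(\mu+\nu)$. By Lemma \ref{basic}(1) we have $x'(a)\not\preceq_wa+w(\mu+\nu)$, so $x'\notin\Adm(\mu+\nu)$.
\hfill$\square$

\medskip
Let $K\subset\Pi$ be a connected subdiagram. Write $R_K$ for the subsystem it spans, $W_K$ for its Weyl group and $V_K$ for the span of its coroots. Let $\pi:V\to V_K$ be the orthogonal projection. Then $\mu_K=\pi(\mu)$ is the dominant coweight of $R_K$ with $\langle\alpha,\mu_K\rangle=\langle\alpha,\mu\rangle$ for $\alpha\in K$.

\begin{lemma}\label{levi}
If $\mu_K$ is bad for $R_K$, then $\mu$ is bad for $R$.
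\end{lemma}

The second paragraph of the proof is the argument by which Yu \cite[\S2]{Yu} identifies the faces of $\Adm(\mu)$ with admissible sets of Levi subsystems.

\begin{proof}
Let $x_K=yt_{\mu_K}$ be $\mu_K$-permissible but not $\mu_K$-admissible. Here $y$ lies in the affine Weyl group of $R_K$, which we view as a subgroup of $\Wa$. Put $x=yt_\mu$ and $\zeta=\mu-\mu_K$. The vector $\zeta$ is fixed by $W_K$, and for $a\in V$ we have
$$x(a)-a=\zeta+x_K(\pi a)-\pi a.$$
The projection $\pi$ maps $A_0$ into the base alcove of $R_K$. So for $a\in\bar A_0$ this vector lies in the convex hull of $\zeta+W_K\mu_K=W_K\mu$. Thus $x\in\Perm(\mu)$.

Suppose $x\in\Adm(\mu)$. Fix $a\in A_0$ and let $w\in W_K$. By Theorem \ref{HH}(2) there is a sequence of $w$-steps from $a+w\mu$ to $x(a)$. The difference of these two points lies in $V_K$. Since $w(R^+)\setminus R_K=R^+\setminus R_K$, every root used in the sequence belongs to $R_K$. Applying $\pi$, we get $x_K(\pi a)\preceq_w\pi a+w\mu_K$ in the root system $R_K$. As this holds for all $w\in W_K$, Theorem \ref{HH}(2) shows that $x_K$ is $\mu_K$-admissible, a contradiction.
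\end{proof}

All our examples will be shown to be non-admissible by the following test.

\begin{lemma}\label{test}
Let $x\in\Perm(\mu)$, let $a$ be a vertex of $A_0$, and put $d=x(a)-a$. Suppose that for some $\lambda\in V$ the following hold:
\begin{enumerate}
\item[(i)] $(\lambda,d)$ is the maximum of $(\lambda,\cdot)$ on $\Conv(\mu)$;
\item[(ii)] every root vanishing on $\lambda$ takes an integer value at $a$;
\item[(iii)] $d\notin\mu+Q^\vee$.
\end{enumerate}
Then $x\notin\Adm(\mu)$, and so $\mu$ is bad.
\end{lemma}

\begin{proof}
Choose $w$ such that $w^{-1}\lambda$ is dominant. By (i), $(\lambda,x(a))=(\lambda,a+w\mu)$. If $x$ were admissible, there would be a sequence of $w$-steps from $a+w\mu$ to $x(a)$. No $w$-step increases $(\lambda,\cdot)$, so every root $\beta$ used in this sequence vanishes on $\lambda$. By (ii), such a root takes integer values on the coset $a+\mu+Q^\vee$. A step along $\beta^\vee$ which starts in this coset therefore subtracts an integer multiple of $\beta^\vee$, and stays in the coset. The starting point $a+w\mu$ lies in the coset, hence so does $x(a)$. This contradicts (iii).
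\end{proof}

\section{Counter-examples in the classical types}

We need two families of examples. Both are tested at the vertex $\omega_2/2=(\half,\half,0,\dots,0)$ of $A_0$. Except for the case $p=n$ in type $D_n$, the first statement is due to Smithling \cite{Sm4}.

\begin{lemma}\label{ex1}
Let $R$ be of type $B_n$ or $D_n$, and let $3\leq p\leq n$. In type $D_4$ assume $p=3$. Then $\mu=(1^p,0^{n-p})$ is bad.
\end{lemma}

\begin{proof}
Put $r=p-5$ if $R$ is of type $D_n$ and $p=n$. Put $r=p-3$ otherwise. Let $\nu=(1,0,1^r,0^{n-r-2})$. Then $\nu\in\mu+Q^\vee$ and $\nu_2=\nu_n=0$. Let $\sigma\in W_0$ change the signs of the coordinates $2$ and $n$, and let $x=t_\nu\sigma$. Then
$$x(a)-a=\nu-2a_2e_2-2a_ne_n.$$
On $\bar A_0$ we have $|a_n|\leq a_2\leq\half$, so this vector lies in the convex hull of the four points $\nu\pm e_2\pm e_n$. If $r=p-3$, these points belong to $W_0\mu$. If $r=p-5$, each of them has two coordinates equal to $0$ and the others equal to $\pm1$, so it is the midpoint of two elements of $W_0\mu$. Thus $x\in\Perm(\mu)$.

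Take $a=\omega_2/2$ and $\lambda=e_1-e_2$. Then $d=(1,-1,1^r,0^{n-r-2})$, and $(\lambda,d)=2$ is maximal. The roots vanishing on $\lambda$ are $\pm(e_1+e_2)$ and the roots involving neither $e_1$ nor $e_2$. They are integral at $a$. The coordinates of $d$ have sum $r\not\equiv p\pmod2$, so $d\notin\mu+Q^\vee$. Lemma \ref{test} applies.
\end{proof}

\begin{lemma}\label{ex2}
Let $n\geq4$. In type $C_n$ the coweight $\omega_1+\omega_q$ is bad for $3\leq q\leq n$. In type $D_n$ the coweights $\omega_1+\omega_{n-1}$ and $\omega_1+\omega_n$ are bad.
\end{lemma}

\begin{proof}
In type $D_n$ it is enough, by symmetry, to treat $\omega_1+\omega_{n-1}$. There are two cases.
\begin{enumerate}
\item Type $C_n$ with $q<n$. Here $\mu=(2,1^{q-1},0^{n-q})$. We put $\nu=(1^{q+1},0^{n-q-1})$.
\item Type $C_n$ with $q=n$, or type $D_n$. Here $\mu=(\frac32,\half,\dots,\half,\pm\half)$, with the minus sign in type $D_n$. We put $\nu=(\half,\dots,\half)$.
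\end{enumerate}
In both cases the points $\nu\pm(e_3-e_1)$ and $\nu\pm(e_4-e_2)$ lie in $W_0\mu$. In particular $\nu$ lies in $\Conv(\mu)$ and in $\mu+Q^\vee$. Let $\sigma$ be the permutation $(1\,3)(2\,4)$ and let $x=t_\nu\sigma$. Then
$$x(a)-a=\nu+(a_1-a_3)(e_3-e_1)+(a_2-a_4)(e_4-e_2).$$
On $\bar A_0$ the two coefficients are nonnegative. Their sum is at most $1$, because $a_1+a_2\leq1$ and $a_3+a_4\geq0$. Thus $x\in\Perm(\mu)$.

Take $a=\omega_2/2$. In the two cases we find, respectively,
$$d=(\half,\half,\tfrac32,\tfrac32,1^{q-3},0^{n-q-1}),\qquad d=(0,0,1,1,(\half)^{n-4}).$$
Take $\lambda=d$. The dominant conjugate $d^+$ of $d$ is obtained by arranging the coordinates in decreasing order. Both $(d^+,\mu)$ and $(d,d)$ are equal to $q+2$ in case (1), and to $2+(n-4)/4$ in case (2). This gives condition (i) of Lemma \ref{test}. The roots which are not integral at $a$ are the $\pm e_i\pm e_j$ with $i\leq2<j$. For such indices $|d_i|\neq|d_j|$, which gives (ii). Finally $d-\nu\notin\ZZ^n$, which gives (iii).
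\end{proof}

\begin{prop}\label{classical}
If $R$ is of type $B_n$, $C_n$ or $D_n$ and $\mu$ is not in the table of Theorem \ref{main}, then $\mu$ is bad.
\end{prop}

\begin{proof}
By Proposition \ref{mono} it suffices to find a bad coweight $\mu'$ such that $\mu-\mu'$ is dominant.

In type $B_n$ the support of $\mu$ contains some $p\geq3$. Take $\mu'=\omega_p$ and use Lemma \ref{ex1}.

In type $C_n$, let $p$ and $q$ be the least and greatest elements of $\supp(\mu)$. Then $q\geq p+2$ and $p\leq n-3$. Take $\mu'=\omega_p+\omega_q$. The subdiagram $K=\{\alpha_p,\dots,\alpha_n\}$ is of type $C$ and of rank at least $4$. In its own numbering, $\mu'_K=\omega_1+\omega_{q-p+1}$. So $\mu'$ is bad by Lemmas \ref{ex2} and \ref{levi}.

In type $D_n$, Lemma \ref{ex1} shows that $\omega_p$ is bad for $3\leq p\leq n-2$, and that $\omega_{n-1}+\omega_n=(1^{n-1},0)$ is bad. Using the symmetry of the diagram, we are left with the case $n\in\supp(\mu)\subset\{1,2,n\}$. If $1\in\supp(\mu)$, take $\mu'=\omega_1+\omega_n$ and use Lemma \ref{ex2}. Otherwise, since $\mu$ is not in the table, we have $n\geq5$ and $\mu\neq\omega_n$. If $2\in\supp(\mu)$, take $\mu'=\omega_2+\omega_n$. It is bad by Lemmas \ref{ex2} and \ref{levi}, applied to the subdiagram $\{\alpha_2,\dots,\alpha_n\}$ of type $D_{n-1}$. If $\supp(\mu)=\{n\}$, take $\mu'=2\omega_n=(1^n)$ and use Lemma \ref{ex1}.
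\end{proof}

\section{Counter-examples in the exceptional types}

Suppose first that $R$ is of type $E_6$, $E_7$ or $E_8$. We identify roots with coroots, so that $(\alpha,\alpha)=2$. Put $(g,h)=(2,4)$, $(1,3)$, $(8,7)$ in the three cases. Then $\tilde\alpha=\omega_g$, the node $h$ is the only neighbor of $g$, and $m_h=3$. Hence
\begin{equation}\label{gh}
\omega_h=2\tilde\alpha-\alpha_g,
\end{equation}
and $\omega_h/3$ is a vertex of $A_0$. The next lemma is a standard conjugacy statement, whose proof we include.

\begin{lemma}\label{conj}
Let $\eta,\gamma,\beta$ be roots with $(\eta,\gamma)=1$, $(\eta,\beta)=0$ and $(\gamma,\beta)=-1$. There is $z\in W_0$ such that $z\eta=\tilde\alpha$, $z\gamma=\alpha_g$ and $z\beta=\alpha_h$.
\end{lemma}

\begin{proof}
We use the following fact. Let $\delta=\alpha+\sum_{\alpha'\in L}c_{\alpha'}\alpha'$ be a root, where $L\subset\Pi$ and $\alpha\in\Pi\setminus L$. Then $\delta$ is conjugate to $\alpha$ under the group $W_L$ generated by the reflections in $L$. Indeed, if $\delta\neq\alpha$ then $(\delta,\alpha)<2=(\delta,\delta)$. Since the $c_{\alpha'}$ are nonnegative, $(\delta,\alpha')>0$ for some $\alpha'\in L$. Reflecting in $\alpha'$ gives a root of the same form and of smaller height, and the fact follows by induction.

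All roots are conjugate, so we may assume $\eta=\tilde\alpha=\omega_g$. Then $\gamma$ has coefficient $1$ at $\alpha_g$. Applying the fact with $L=\Pi\setminus\{\alpha_g\}$, we may also assume $\gamma=\alpha_g$. By (\ref{gh}), $\beta$ now has coefficient $0$ at $\alpha_g$ and coefficient $1$ at $\alpha_h$. Apply the fact with $L=\Pi\setminus\{\alpha_g,\alpha_h\}$, noting that this $W_L$ fixes $\tilde\alpha$ and $\alpha_g$.
\end{proof}

\begin{prop}\label{E}
In types $E_6$, $E_7$ and $E_8$, every nonzero dominant coweight is bad.
\end{prop}

\begin{proof}
By Proposition \ref{mono} we may assume $\mu=\omega_i$. If $i=4$, take the subdiagram $K=\{\alpha_2,\dots,\alpha_6\}$ of type $D_5$. Then $\mu_K=(1,1,1,0,0)$, and we conclude by Lemmas \ref{ex1} and \ref{levi}.

Let $i\neq4$. The path from the node $i$ to the branch node $4$, together with the two other neighbors of the branch node, forms a subdiagram $K$ of type $D_m$ with $m\geq4$. Let $j$ be the neighbor of $i$ in $K$. Choose standard coordinates $e_1,\dots,e_m$ on $V_K$, with $\alpha_i=e_1-e_2$ and $\alpha_j=e_2-e_3$. Then $\mu=\zeta+e_1$ with $\zeta$ orthogonal to $V_K$, and all the points $\zeta\pm e_k$ lie in $W_0\mu$. Consider the roots
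\begin{gather*}
\eta=e_1-e_3,\qquad\gamma=e_1-e_2,\\
\beta_1=-e_1-e_3,\qquad\beta_2=e_2-e_4,\qquad\beta_3=e_2+e_4.
\end{gather*}
The $\beta_k$ are mutually orthogonal, and
$$(\eta,\gamma)=1,\quad(\eta,\beta_k)=0,\quad(\gamma,\beta_k)=-1,\quad\beta_1+\beta_2+\beta_3=\eta-2\gamma.$$
Choose $z$ as in Lemma \ref{conj} for the roots $\eta,\gamma,\beta_1$, and put
$$y=t_{\zeta+e_2}\,s_{\beta_1}s_{\beta_2}s_{\beta_3},\qquad x=zyz^{-1}\in\Wa t_\mu.$$

We show that $x$ is permissible. Let $a\in\bar A_0$, and put $b=z^{-1}a$ and $c_k=(\beta_k,b)=(z\beta_k,a)$. By (\ref{gh}) we have $\omega_h=z(2\eta-\gamma)$. So each $z\beta_k$ has coefficient $1$ at $\alpha_h$, and in particular is a positive root. Moreover $z\beta_1=\alpha_h$ and $\sum_kz\beta_k=\tilde\alpha-2\alpha_g$. It follows that
$$0\leq c_1\leq\min(c_2,c_3),\qquad c_1+c_2+c_3\leq1.$$
Now
\begin{align*}
z^{-1}(x(a)-a)&=y(b)-b=\zeta+e_2-\textstyle\sum_kc_k\beta_k\\
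&=\zeta+c_1e_1+(1-c_2-c_3)e_2+c_1e_3+(c_2-c_3)e_4.
\end{align*}
The absolute values of the four coefficients have sum $1+2c_1-2\min(c_2,c_3)$, which is at most $1$. So this vector lies in the convex hull of the points $\zeta\pm e_k$, and $x\in\Perm(\mu)$.

Now take $a=\omega_h/3$. Then $b=\frac13(e_1+e_2-2e_3)$ and $c_1=c_2=c_3=\frac13$. Hence $d=x(a)-a$ satisfies
$$z^{-1}d=\zeta+\tfrac13(e_1+e_2+e_3)=\mu-\tfrac13(2\alpha_i+\alpha_j).$$
This gives condition (iii) of Lemma \ref{test}. Put $\lambda_0=\sum_{k\neq i,j}\omega_k$ and $\lambda=z\lambda_0$. The vector $\lambda_0$ is dominant and $(\lambda,d)=(\lambda_0,\mu)$, which gives (i). The roots vanishing on $\lambda$ are integer combinations of $z\alpha_i$ and $z\alpha_j$. These two roots take at $a$ the values $(\alpha_i,b)=0$ and $(\alpha_j,b)=1$, which gives (ii).
\end{proof}

\begin{prop}\label{F}
In type $F_4$, every nonzero dominant coweight is bad.
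\end{prop}

\begin{proof}
We take $V=\RR^4$, with roots $\pm e_i\pm e_j$, $\pm e_i$ and $\half(\pm1,\pm1,\pm1,\pm1)$. The simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $\half(1,-1,-1,-1)$, and $\tilde\alpha=e_1+e_2$. The lattice $P^\vee=Q^\vee$ consists of the integer vectors with even sum, and
$$\omega_1=(1,1,0,0),\quad\omega_2=(2,1,1,0),\quad\omega_3=(3,1,1,1),\quad\omega_4=(2,0,0,0).$$
The group $W_0$ contains all signed permutations. The orbits of $\omega_1$ and $\omega_2$ consist of the signed permutations of these vectors, and the orbit of $\omega_4$ consists of the vectors $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$. We have the usual descriptions of the $24$-cell:
\begin{align*}
\Conv(\omega_1)&=\{d\mid|d_i|\leq1\text{ for all }i,\ \textstyle\sum_i|d_i|\leq2\},\\
\Conv(\omega_4)&=\{d\mid|d_i|+|d_j|\leq2\text{ for all }i\neq j\}.
\end{align*}
The points $\omega_1/2$ and $\omega_2/3$ are vertices of $A_0$. For $a\in\bar A_0$ put $s=a_1-a_2$. The inequalities defining $\bar A_0$ read
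\begin{equation}\label{F4}
0\leq a_4\leq a_3\leq a_2,\qquad a_3+a_4\leq s\leq1-2a_2.
\end{equation}
In particular $0\leq s\leq1$ and $2a_2\leq1$. By Proposition \ref{mono} it suffices to treat the four fundamental coweights.

\smallskip
{\em The coweight $\omega_1$.} Let $x(a)=(a_2+1,a_1-1,-a_3,-a_4)$. Then
$$x(a)-a=(1-s,\ s-1,\ -2a_3,\ -2a_4).$$
By (\ref{F4}) each coordinate has absolute value at most $1$, and the absolute values have sum $2(1-s+a_3+a_4)\leq2$. So $x\in\Perm(\omega_1)$. At $a=\omega_2/3$ we get $d=\frac23\lambda\notin Q^\vee$, where $\lambda=(1,-1,-1,0)$. The value $(\lambda,d)=2$ is maximal. Up to sign, the roots vanishing on $\lambda$ are $e_1+e_2$, $e_1+e_3$, $e_2-e_3$ and $e_4$. Their values at $a$ are $1,1,0,0$. Lemma \ref{test} applies.

\smallskip
{\em The coweight $\omega_2$.} Let $x(a)=(a_1+2,-a_2,a_3,a_4)$. Then $x(a)-a=(2,-2a_2,0,0)$ lies in the convex hull of the points $(2,\pm1,\pm1,0)$. So $x\in\Perm(\omega_2)$. At $a=\omega_1/2$ we get $d=(2,-1,0,0)\notin Q^\vee$. For $\lambda=d$, the value $(\lambda,d)=5$ is maximal. The roots vanishing on $\lambda$ involve only $e_3$ and $e_4$, so they vanish at $a$. Lemma \ref{test} applies.

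\smallskip
{\em The coweight $\omega_3$.} The subdiagram $K=\{\alpha_1,\alpha_2,\alpha_3\}$ is of type $B_3$, and $(\omega_3)_K=(1,1,1)$. We conclude by Lemmas \ref{ex1} and \ref{levi}.

\smallskip
{\em The coweight $\omega_4$.} Let $x(a)=(a_2+1,a_1+1,-a_3,-a_4)$. Then
$$x(a)-a=(1-s,\ 1+s,\ -2a_3,\ -2a_4).$$
By (\ref{F4}) we have $0\leq2a_4\leq2a_3\leq1-s\leq1+s$, so the two largest absolute values have sum $2$. Thus $x\in\Perm(\omega_4)$. At $a=\omega_2/3$ we get $d=\frac23\lambda\notin Q^\vee$, where $\lambda=(1,2,-1,0)$. The value $(\lambda,d)=4$ is maximal. Up to sign, the roots vanishing on $\lambda$ are $e_1+e_3$, $e_4$ and $\half(1,-1,-1,\pm1)$. Their values at $a$ are $1,0,0,0$. Lemma \ref{test} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (c). We know from section 3 that $\Adm_\ff(\mu)\subset\Perm_\ff(\mu)$. Conversely, let $x\in\Perm_\ff(\mu)$, $a\in\ff$ and $w\in W_0$. Put
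$$v=w^{-1}x(a),\qquad v'=w^{-1}(a+w\mu).$$
These vertices are conjugate under $\Wa$, because $x\in\Wa t_{w\mu}$. Moreover
$$v'-v=\mu-w^{-1}(x(a)-a)\in\mu-\Conv(\mu).$$
Proposition \ref{pos} gives $v\preceq v'$, that is, $x(a)\preceq_wa+w\mu$. By Theorem \ref{HH}(1), $x\in\Adm_\ff(\mu)$. This proves (b).

Statement (a) is a special case of (b). Finally, if (c) fails, then $\mu$ is bad by Proposition \ref{classical}, \ref{E} or \ref{F}, so (a) fails.
\hfill$\square$

\medskip
\noindent{\em Proof of Corollary \ref{minus}.}
Outside type $A$, the nonzero dominant minuscule coweights are $\omega_1$ in type $B_n$; $\omega_n$ in type $C_n$; $\omega_1,\omega_{n-1},\omega_n$ in type $D_n$; $\omega_1,\omega_6$ in type $E_6$; and $\omega_7$ in type $E_7$. It remains to compare their sums with the table.
\hfill$\square$

\begin{Remark}
For a bad coweight, the equality $\Adm_\ff(\mu)=\Perm_\ff(\mu)$ can still hold for particular $\ff$. For example, it always holds when $\ff$ is a single special vertex, by Lemma \ref{basic}(2) and Theorem \ref{HH}(1). We have not determined all such $\ff$.
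\end{Remark}

\end{document}
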